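# A short proof that first-order tree-width captures the bounded-variable fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Weyer proved that formulas of first-order tree-width less than $k$ have exactly the expressive power of $k$-variable logic, and that the translation is effective. We give a short, self-contained proof of both directions, with the original definitions and bounds. Both follow from one observation: in a connected set of entangled variables, the outermost variable has the least essential alternation depth.

## 1. The theorem and what is new

The *width* of a formula is the largest number of free variables of any of its subformulas. By renaming bound variables, a formula of width at most $k$ can be written with $k$ variables. First-order tree-width, $\mathrm{fotw}$, is defined in Section 2.

**Theorem** (Adler and Weyer [1, Theorem 5.5]). *Let $k\ge 0$.*

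1. *If $\mathrm{fotw}(\varphi)\le k-1$, then an equivalent formula of width at most $k$ can be computed from $\varphi$.*
2. *If $\varphi$ has width at most $k$, then $\mathrm{fotw}(\varphi)\le k-1$.*

A formula of width $k$ can be evaluated bottom-up on a finite structure $\mathcal A$, using tables with at most $|A|^k$ rows. Hence every $\varphi$ can be evaluated in time $f(|\varphi|)\cdot\|\mathcal A\|^{\mathrm{fotw}(\varphi)+O(1)}$ for a computable $f$. This is the fixed-parameter tractability result of [1].

**Previous work.** The only proof I know is the original one, which takes roughly ten pages with its supporting lemmas. Its difficulty is that $\mathrm{fotw}$ depends on an inductively defined order $\preceq$ on the variables, and this order must be tracked whenever the formula is rewritten.

- Part 1 uses the invariance of $\preceq$ under three kinds of replacement (Lemma 3.20), a "xenerp" normal form (Lemma 3.22), and an extended syntax with arbitrary monotone connectives. Six further claims follow, mostly to show that $\preceq$ survives the elimination of a variable.
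- Part 2 uses two lemmas on entanglement chains and a minimal-counterexample argument on elimination orderings (Lemmas 3.23 and 3.24, Theorem 3.25).

Later work studies other measures, for quantified conjunctive queries [2, 5] and for general formulas [3, 4]. These can be smaller than $\mathrm{fotw}$; see [4]. They are not defined through $\preceq$, and to my knowledge they have not led to another proof of the Theorem.

**What is new.** In the proof below, $\preceq$ is only ever considered for the input formula, so there is no invariance to prove. Lemma 1 extracts the one property of it that we need. We then bubble-sort the quantifiers by essential alternation depth (Proposition 3, which is not stated in [1]). After that, part 1 is ordinary variable elimination. Part 2 follows directly from Lemma 1. No xenerp form, extended syntax or normalisation of derivations is needed, and no result of [1] is used.

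**Credit for ideas.** Eliminating a variable through a disjunctive normal form is classical, and is also the engine of [1]. Lemma 1(b) plays the role of the chain lemmas of [1], and the use of monotonicity in Lemma 2 appears in [1, Lemma 3.20]. Reordering quantifiers that lie in different components is familiar for conjunctive and aggregate queries [2, 6, 7]. The decomposition in part 2 is the usual one given by an elimination tree.

## 2. Definitions

The definitions are those of [1]. Universes are nonempty. "Subformula" and "atom" refer to occurrences.

The input formula $\varphi$ is in negation normal form and is *straight*: no variable is quantified twice, none is both free and bound, and each bound variable occurs in an atom. Any other formula is first brought into this form by pushing negations inwards, renaming, and deleting vacuous quantifiers. This does not increase its width.

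For a bound variable $x$, let $Q_x\in\{\exists,\forall\}$ be its quantifier. Write $x\le y$ if $x=y$ or $y$ is quantified in the scope of $x$. This is a forest order. For a nonempty set $X$ of variables, let $\varphi_{[X]}$ be the smallest subformula containing all atoms that use a variable of $X$.

**The order $\preceq$.** Given a reflexive relation $\preceq$ on the bound variables, put ${\uparrow}x=\{y: x\preceq y\}$. Call $x$ and $y$ *entangled* if $x$ occurs in $\varphi_{[{\uparrow}y]}$ and $y$ occurs in $\varphi_{[{\uparrow}x]}$. Entangled variables stay entangled when the relation grows. From now on, $\preceq$ is the least reflexive and transitive relation satisfying the following rule.

> **(Alt)** If $x\le y$, $Q_x\ne Q_y$, and there is a sequence $x=z_0,\dots,z_r=y$ in ${\uparrow}x\cup{\uparrow}y$ whose consecutive members are entangled, then $x\preceq y$.

**Depth.** The *value* of a chain $x_1\preceq\dots\preceq x_r$ is its number of quantifier changes, plus $1$ if $Q_{x_1}=\exists$ and plus $2$ if $Q_{x_1}=\forall$. The *essential alternation depth* $d(x)$ of a bound variable is the largest value of a chain ending in $x$. Thus $x\preceq y$ implies $d(x)\le d(y)$, and $d(x)$ is odd exactly when $Q_x=\exists$. For a free variable, $d(x)=0$.

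**Tree-width.** A *tree decomposition* of a graph $G$ is a rooted tree with a bag $B_t\subseteq V(G)$ at each node $t$. Every edge must lie in a bag, and the nodes whose bags contain a given vertex $v$ must form a nonempty subtree. Let $t_v$ be the highest node of this subtree.

The decomposition is *$d$-stratified* if $d(u)\le d(v)$ whenever $t_u$ is a proper ancestor of $t_v$. Let $\mathrm{tw}(G,d)$ be the minimum, over all such decompositions, of the largest bag size minus one.

The graph $G_\varphi$ has the variables of $\varphi$ as vertices. Two variables are adjacent if they occur in a common atom or are both free. Finally,
$$\mathrm{fotw}(\varphi)=\mathrm{tw}(G_\varphi,d).$$

## 3. The outermost variable has the least depth

Let $H$ be the graph on the bound variables in which distinct entangled variables are adjacent. A *connected set* is a nonempty set that induces a connected subgraph of $H$.

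Let $\theta$ be $\varphi$ with its quantifiers deleted, viewed as a tree whose leaves are literals. For a bound variable $z$, let $T_z$ be the smallest connected subgraph of this tree containing all leaves in which $z$ occurs.

We record four simple facts.

**(F1)** *The set ${\uparrow}x$ is connected, and $x\le y$ for all $y\in{\uparrow}x$.*

When (Alt) adds a pair $(x,y)$, we have $x\le y$, and the sequence is a walk from $x$ to $y$ in ${\uparrow}x\cup{\uparrow}y={\uparrow}x$. Both properties pass to pairs added by transitivity, by concatenating walks.

**(F2)** *If $w\le v$, $Q_w\ne Q_v$, and an edge of $H$ joins ${\uparrow}w$ to ${\uparrow}v$, then $w\preceq v$.*

By (F1), the set ${\uparrow}w\cup{\uparrow}v$ is connected, so (Alt) applies.

**(F3)** *Every connected set $S$ has a $\le$-least element, denoted $\mathrm{top}(S)$.*

By (F1), $\varphi_{[{\uparrow}y]}$ lies in the scope of $y$. So adjacent variables have overlapping scopes and are $\le$-comparable. Let $x$ be minimal in $S$. If $x\le y$ and $z\in S$ is adjacent to $y$, then $z$ is comparable with $x$, because $\le$ is a forest order. Hence $x\le z$. By connectivity, $x$ is least in $S$.

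**(F4)** *If $T_u$ and $T_v$ share a node, then $u$ and $v$ are entangled. In particular, bound variables adjacent in $G_\varphi$ are adjacent in $H$.*

The subformula at the shared node contains both $u$ and $v$, and all its atoms belong to both $\varphi_{[\{u\}]}$ and $\varphi_{[\{v\}]}$.

**Lemma 1.** *Let $S$ be connected and let $x=\mathrm{top}(S)$.*

- *(a) For every $y\in S$ there is $v\in S$ with $v\preceq y$ and $Q_v=Q_x$.*
- *(b) If $w\le x$, $Q_w\ne Q_x$, and ${\uparrow}w\cup S$ is connected, then $S\subseteq{\uparrow}w$.*
- *(c) $d(x)\le d(y)$ for every $y\in S$.*

*Proof.* First, (a) implies (b) for the same set $S$. If (b) fails, some $y\in S\setminus{\uparrow}w$ has a neighbour in ${\uparrow}w$. Take $v$ for this $y$ as in (a). Then $w\le x\le v$ and $Q_w\neq Q_v$. So (F2) gives $w\preceq v\preceq y$, a contradiction.

We prove (a) by induction on $|S|$. For $y=x$, take $v=x$. Otherwise let $S'$ be the component of $H[S\setminus\{x\}]$ containing $y$, and let $x'=\mathrm{top}(S')$. If $Q_{x'}=Q_x$, apply (a) to $S'$. If not, apply (b) to $S'$ with $w=x$, which is possible because $x$ has a neighbour in $S'$. This gives $x\preceq y$, so we can take $v=x$.

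For (c), take $v$ as in (a). By (F1) and (b), every $w\preceq x$ with $Q_w\ne Q_x$ satisfies $w\preceq v$. So in any chain ending in $x$, we may replace the final run of variables with quantifier $Q_x$ by the single variable $v$. The result is a chain of the same value. Hence $d(x)\le d(v)\le d(y)$. ∎

Only part (c) is used below.

## 4. Sorting the quantifiers

For a list $\pi=z_1\dots z_r$ of distinct bound variables and a formula $\alpha$, write $\pi\alpha$ for $Q_{z_1}z_1\cdots Q_{z_r}z_r\,\alpha$.

**Lemma 2.** *Let $W$ be the set of variables of a list $xy\rho$. If no connected subset of $W$ contains both $x$ and $y$, then $xy\rho\,\theta\equiv yx\rho\,\theta$.*

*Proof.* Consider a path in the tree $\theta$ from a leaf containing $x$ to a leaf containing $y$. If each of its edges lay in some $T_z$ with $z\in W$, then (F4) would give a walk from $x$ to $y$ in $H[W]$. So some edge of the path lies in no such $T_z$.

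Cut this edge, writing $\theta=\gamma[\beta]$, where $\beta$ is a subformula and $\gamma[\cdot]$ is a context with one hole. Each variable of $W$ occurs only in $\beta$ or only in $\gamma$, and $x$ and $y$ are on opposite sides.

For a list $\tau$ over $W$, let $\tau_\beta$ and $\tau_\gamma$ be its sublists on the two sides. We claim that
$$\tau\theta\;\equiv\;\tau_\gamma\,\gamma[\tau_\beta\,\beta].$$
This proves the lemma, since $xy\rho$ and $yx\rho$ have the same two sublists.

The claim holds for the empty list. Suppose it holds for $\tau$, and prepend a variable $z$. If $z$ occurs in $\gamma$, there is nothing to prove. Otherwise put $\Gamma=\tau_\gamma\,\gamma[\cdot]$ and $\alpha=\tau_\beta\,\beta$. The context $\Gamma$ does not contain $z$, binds no variable of $\alpha$, and has no negation above its hole.

Fix a structure and values for the free variables other than $z$. The truth value of $\Gamma[\alpha]$ is then a monotone function of the truth value of $\alpha$, and this function does not depend on $z$. A monotone function $\{0,1\}\to\{0,1\}$ is constant or the identity. In both cases, $Q_zz\,\Gamma[\alpha]$ and $\Gamma[Q_zz\,\alpha]$ have the same truth value. ∎

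**Proposition 3.** *If $\pi$ lists all bound variables in order of nondecreasing $d$, then $\varphi\equiv\pi\theta$.*

*Proof.* Call a list $\lambda$ of all bound variables *good* if $\varphi\equiv\lambda\theta$ and the first listed member of every connected set $S$ is $\mathrm{top}(S)$. The left-to-right order of the quantifiers in $\varphi$ is good: it extends $\le$ and gives the usual prenex form.

Suppose $\sigma xy\rho$ is good and $d(x)>d(y)$. Let $W$ be the set of variables of $xy\rho$. A connected subset of $W$ containing $x$ and $y$ would have top $x$, contrary to Lemma 1(c). So there is no such subset. Swapping $x$ and $y$ therefore preserves equivalence, by Lemma 2, and changes the first member of no connected set. Thus $\sigma yx\rho$ is good.

Bubble sort now yields a good list with nondecreasing $d$. Variables of equal depth have the same quantifier, so we may permute them to obtain $\pi$. ∎

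## 5. Proof of the Theorem

### Part 1

Compute $\preceq$ and $d$ from their definitions, and find an optimal $d$-stratified decomposition of $G_\varphi$. Its bags have size at most $k$. Exhaustive search suffices: a node whose bag is contained in its parent's can be merged into the parent, so at most $|V(G_\varphi)|+1$ nodes are needed.

List all variables as $v_1,\dots,v_n$ by nondecreasing $d(v)$, breaking ties by nondecreasing distance of $t_v$ from the root. The free variables come first, say $v_1,\dots,v_m$. By Proposition 3,
$$\varphi\equiv v_{m+1}\dots v_n\,\theta .$$

Call a set of variables *local* if every two of its members share a bag. We claim:

$$\text{A local set whose last listed member is } v \text{ is contained in } B_{t_v}.\tag{$*$}$$

Indeed, let $u$ precede $v$, with $u,v\in B_t$. Both $t_u$ and $t_v$ are ancestors of $t$. If $t_v$ were a proper ancestor of $t_u$, then $d(v)\le d(u)$, and $v$ would precede $u$. So $t_v$ lies on the path from $t_u$ to $t$, and $u\in B_{t_v}$.

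In particular, local sets have size at most $k$. Call a formula a *piece* if it has width at most $k$ and its free variables form a local set. For $i=n,n-1,\dots,m$, we rewrite $v_{i+1}\dots v_n\,\theta$ as a positive Boolean combination of pieces whose free variables are among $v_1,\dots,v_i$.

For $i=n$, take $\theta$ itself, since its literals are pieces.

To pass from $i$ to $i-1$, let $v=v_i$ and suppose $Q_v=\exists$. Put the combination into disjunctive normal form and distribute $\exists v$ over the disjuncts. Move the pieces in which $v$ is not free out of its scope, dropping the quantifier if no piece remains. Each new quantified formula has the form
$$\exists v\,(\alpha_1\wedge\dots\wedge\alpha_r),$$
where each $\alpha_j$ is a piece whose last free variable is $v$. By $(*)$, the free variables of all the $\alpha_j$ lie in the single bag $B_{t_v}$. So this formula is again a piece. The case $Q_v=\forall$ is dual.

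At $i=m$ we have a Boolean combination of pieces that is equivalent to $\varphi$. Its free variables are among those of $\varphi$, which form a clique of $G_\varphi$ and hence a local set. So it has width at most $k$. ∎

### Part 2

Let $\varphi$ have width at most $k$, and let $F$ be its set of free variables. Put $G=G_\varphi$, and write $N(C)$ for the set of vertices outside $C$ that have a $G$-neighbour in $C$. Define a tree with bags recursively:

- The root has bag $F$. Its children are the components of $G-F$.
- Any other node $C$ has bag $\{\mathrm{top}(C)\}\cup N(C)$. Its children are the components of $G[C\setminus\{\mathrm{top}(C)\}]$.

By (F4), each set $C$ is connected in $H$, so $\mathrm{top}(C)$ exists. Every bound variable $x$ is the top of exactly one node, which we call $C_x$.

*This is a tree decomposition.* The bag of the parent of $C_x$ contains $N(C_x)$ but not $x$. So the nodes containing a given variable form a subtree, with $t_x=C_x$ for bound $x$ and $t_x$ the root for free $x$. Edges within $F$ lie in the root bag. Any other edge can be written $uv$ with $v$ bound and $u\notin C_v$, because $u\in C_v$ and $v\in C_u$ would give $v\le u\le v$. Then $u\in N(C_v)$, so the edge lies in the bag of $C_v$.

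*It is $d$-stratified.* Let $t_u$ be a proper ancestor of $t_v$. If $u$ is free, then $d(u)=0$. Otherwise $v\in C_u$, and $d(u)\le d(v)$ by Lemma 1(c).

*Its bags have size at most $k$.* Clearly $|F|\le k$. Let $u\in N(C_x)$. Then $u$ shares an atom with some variable $y\ge x$, so $u$ occurs in the scope of $x$. Also $t_u$ is a proper ancestor of $C_x$, so either $u\in F$ or $u<x$. Hence $u$ is free in the scope of $x$. By straightness, so is $x$. Thus the bag of $C_x$ consists of free variables of a single subformula of $\varphi$. ∎

This completes the proof of the Theorem.

## Appendix. Finding the decomposition quickly

The Theorem needs no time bound. Adler and Weyer also show that an optimal decomposition can be found in fixed-parameter time [1, Theorem 4.7 and Corollary 4.8]. For completeness, here is their idea in a compact recursive form.

We use Bodlaender's theorem [8]: an optimal tree decomposition of a graph $K$ can be computed in time $|V(K)|\cdot2^{\mathrm{poly}(\mathrm{tw}(K))}$.

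**Proposition 4.** *Given a graph $G$ on $\{1,\dots,n\}$ and $d\colon V(G)\to\{0,\dots,n\}$, an optimal $d$-stratified decomposition can be computed in time $n\cdot 2^{\mathrm{poly}(w)}$, where $w=\mathrm{tw}(G,d)$.*

*Proof.* For the empty graph, return one empty bag. Otherwise, let $D$ be a component of the subgraph induced by the vertices of maximum $d$, and let $S=N(D)$. Let $G^+$ be $G$ with $S$ made into a clique, and put $K=G^+[D\cup S]$.

In an optimal stratified decomposition of $G$, the nodes whose bags meet $D$ form a subtree. Its highest node is $t_v$ for some $v\in D$. Each $u\in S$ occurs in this subtree, and $t_u$ is not strictly below $t_v$, because $d(u)<d(v)$. So $S\cup\{v\}\subseteq B_{t_v}$. Hence $|S|\le w$, and the decomposition is also one of $G^+$. Restricting its bags gives $\mathrm{tw}(K)\le w$ and $\mathrm{tw}(G^+-D,d)\le w$.

Decompose $G^+-D$ recursively, and decompose $K$ by Bodlaender's algorithm. Each decomposition has a bag containing the clique $S$, namely the bag at the deepest node $t_u$ with $u\in S$ (or any bag if $S=\emptyset$). Reroot the second decomposition at its bag and hang it below the bag of the first. Only vertices of $D$ have their highest node in the attached part, and they have maximum $d$. So the result is stratified, and its bags have size at most $w+1$.

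For the running time, bucket-sort the vertices by $d$, allow parallel edges in the adjacency lists, and record each node $t_u$ with its distance from the root. The graph $G$ has at most $wn$ edges, since $\mathrm{tw}(G)\le w$. Each of the at most $n$ rounds adds at most $w^2$ edges and scans only the adjacency lists of $D$, skipping deleted vertices. The graphs $K$ have at most $(w+1)n$ vertices in total. The bound follows. ∎

The order $\preceq$ is computable in polynomial time, since each test of (Alt) is a reachability test. So is $d$, by a longest-path computation in an acyclic graph. Hence $\mathrm{fotw}(\varphi)\le k$ is decidable in polynomial time for each fixed $k$.
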